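\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\title{A short optimality proof for flows over time with scheduling costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Users of a capacitated network choose a route and a departure time, and pay for the duration of their trip and for arriving early or late.
Frascaria and Olver showed that successive shortest paths yield a flow over time of minimum total cost, and that explicit tolls make this flow an equilibrium.
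Their proof guesses a solution to the dual of an infinite linear program and verifies it case by case.
We give a short, self-contained proof.
From each departure time, consider the longest trip that fits a given budget.
The algorithm's flow is a maximum flow over time in all of these time windows at once, and integrating over the windows shows that it is optimal.
Integrating the corresponding minimum cuts gives the tolls.
The argument does not use unimodality of the scheduling cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{flow over time}, each arc takes a fixed time to traverse and admits flow at a bounded rate.
Ford and Fulkerson~\cite{FF58,FF62} determined how much flow can be sent from a source to a sink within a given time window, and certified the answer by a cut.
Gale~\cite{Gale} showed that a single flow, an \emph{earliest arrival flow}, can be maximum for every deadline.
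Minieka~\cite{Minieka} and Wilkinson~\cite{Wilkinson} constructed one from successive shortest paths.
Summing over the deadlines shows that such a flow also minimizes the average arrival time~\cite{JR}.

Models of the morning commute~\cite{Vickrey,ADL} have a different objective.
A user who departs at time $a$ and arrives at time $b\ge a$ pays
\[
  c(a,b):=\alpha(b-a)+\rho(b),
\]
where $\alpha>0$ is the value of time and $\rho$ is the \emph{scheduling cost function}.
Users choose their departure times as well as their routes.
This leads to two problems.

\begin{problem}
Find a flow over time that carries a given mass of users at minimum total cost.
\end{problem}

\begin{problem}
Find time-varying arc tolls under which this flow is an equilibrium.
\end{problem}

Yang and Meng~\cite{YM} treated both in discrete time, using time-expanded graphs.
Frascaria and Olver~\cite{FO} solved both in continuous time.
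Their algorithm fixes a \emph{cost horizon} $C$, and uses each successive shortest path at exactly those times when a trip along it costs at most $C$.
For later work on tolls in related models, see~\cite{GHS,RSV}.

\paragraph{An assumption on $\rho$.}
As in~\cite{FO}, we impose the \emph{growth bound}: $\rho(\theta)+\alpha\theta$ is nondecreasing in $\theta$.
We use it in the following equivalent form:
\begin{equation}\label{eq:mono}
  [a,b]\subseteq[a',b'] \quad\Longrightarrow\quad c(a,b)\le c(a',b').
\end{equation}

\paragraph{Our results.}
We give a new proof of the main result of~\cite{FO}.

\begin{theorem}[Frascaria and Olver]\label{thm:main}
For every $C\ge0$, the algorithm of Section~\ref{sec:algorithm} returns a flow over time without waiting.
Its cost is minimum among all flows over time of the same value, with or without waiting.
It is an equilibrium under nonnegative tolls given explicitly by the successive shortest path distances.
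Every value $Q>0$ is obtained by a suitable choice of $C$, together with a tie-breaking step if $\rho$ has level sets of positive measure.
\end{theorem}

The only earlier proof we know is that of~\cite{FO}.
It uses a weak duality theorem for an infinite linear program, three path-exchange lemmas about residual distances, and a guessed dual solution, which is checked in two further lemmas of four cases each.
The authors explain that they turn to duality because an analogue of the earliest arrival property fails: in general, no flow maximizes the mass of users paying at most $C'$ for all $C'\le C$ at once.

Our starting point is that a different analogue holds.
For each time $a$, let $[a,a+T_a]$ be the longest trip starting at $a$ that costs at most $C$.
\emph{For every $a$, the algorithm's flow maximizes the mass that has arrived by time $a+T_a$ minus the mass that has departed by time $a$.}
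Indeed, the Ford--Fulkerson bound for this window is met with equality, path by path.
One change in the order of integration then gives optimality.
This needs no infinite-dimensional dual solution, and the only fact needed about shortest paths is a short induction (Lemma~\ref{lem:potential}) that also gives feasibility.
The tolls are read off afterwards from the cuts.

The algorithm, the form of the feasibility statement, and the passage from node prices to tolls are due to~\cite{FO}.
Lemmas~\ref{lem:potential} and~\ref{lem:cut} are classical in substance, and we prove them in full.
The first describes the potentials of the primal--dual method that underlies~\cite{FF62,Minieka,Wilkinson}.
The second is the Ford--Fulkerson bound, proved with cuts over time~\cite{Philpott,AP}; see the exposition in~\cite{Skutella}.
Deducing minimum cost from simultaneous maximality is in the spirit of~\cite{JR} and of lexicographically maximum flows~\cite{Minieka,Megiddo}.
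What we add is the choice of windows, the resulting cost identity~\eqref{eq:identity}, and the derivation of the tolls from the cuts.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the model.
Section~\ref{sec:algorithm} recalls the algorithm and proves feasibility, and Section~\ref{sec:optimality} proves optimality.
Section~\ref{sec:tolls} derives the tolls.
Section~\ref{sec:general} deals with the choice of $C$ and with ties.

\section{Model and preliminaries}\label{sec:prelim}

We write $y^+=\max\{y,0\}$, and $|S|$ for the Lebesgue measure of $S\subseteq\R$.
Integrals are oriented, so that $\int_a^b=-\int_b^a$.

The network is a directed graph $G=(V,E)$ with a source $s$ and a sink $t\ne s$.
Arc $e$ has a finite capacity $\nu_e\ge0$ and a finite delay $\tau_e\ge0$, and some $s$-$t$-path has positive capacity.
So that arcs can be named by their endpoints, we take $G$ to be simple and free of opposite arcs.

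\paragraph{Static flows.}
The \emph{residual graph} of a static flow $h$ contains, for each $vw\in E$, the forward arc $vw$ if $h_{vw}<\nu_{vw}$, and the backward arc $wv$ if $h_{vw}>0$.
The latter has delay $\tau_{wv}:=-\tau_{vw}$.
The length $\tau(P)$ of a residual path $P$ is the sum of its delays.
For $vw\in E$, we let $\chi_{vw}(P)$ be $1$ if $P$ contains $vw$, $-1$ if it contains $wv$, and $0$ otherwise.
A vector $p\in\R^V$ is a \emph{potential} for a residual graph if $p_w\le p_v+\tau_{vw}$ for each of its arcs $vw$.
An arc is \emph{tight} if equality holds.

\paragraph{Flows over time.}
Given measurable functions $g_e:\R\to[0,\nu_e]$ of bounded support, which describe the rates at which flow enters the arcs, put
\[
  \nabla g_v(\theta):=\sum_{uv\in E}g_{uv}(\theta-\tau_{uv})-\sum_{vw\in E}g_{vw}(\theta),
  \qquad
  z_v(\theta):=\int_{-\infty}^{\theta}\nabla g_v(\xi)\,d\xi .
\]
We call $g$ a \emph{flow over time} if $z_v\ge0$ and $z_v(\infty)=0$ for all $v\ne s,t$, and $\nabla g_t\ge0$.\footnote{The last condition says that flow absorbed by the sink stays there, and is automatic if no arc leaves $t$. It is implicit in~\cite{FO}, where it is used in step $(*)$ of the proof of Theorem~4.}
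For $v\ne s,t$, the quantity $z_v(\theta)$ is the mass waiting at $v$; the flow is \emph{without waiting} if these all vanish.
The cumulative \emph{arrivals} and \emph{departures} are $A_g:=z_t$ and $D_g:=-z_s$, and the \emph{value} of $g$ is $A_g(\infty)$.

For any choice of times $(\sigma_v)_{v\in V}$, we have
\begin{equation}\label{eq:balance}
  A_g(\sigma_t)-D_g(\sigma_s)+\sum_{v\ne s,t}z_v(\sigma_v)
  =\sum_{vw\in E}\int_{\sigma_v}^{\sigma_w-\tau_{vw}}g_{vw}(\theta)\,d\theta .
\end{equation}
This is because the left side is $\sum_{v}z_v(\sigma_v)$, to which arc $vw$ contributes $\int_{-\infty}^{\sigma_w-\tau_{vw}}g_{vw}$ at its head and $-\int_{-\infty}^{\sigma_v}g_{vw}$ at its tail.

\paragraph{Minimizing scheduling cost.}
The cost of $g$ accounts for scheduling, for time spent on arcs, and for time spent waiting:
\begin{equation}\label{eq:cost}
  \cost(g):=\int_\R\rho(b)\nabla g_t(b)\,db
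  +\alpha\sum_{e\in E}\tau_e\int_\R g_e(\theta)\,d\theta
  +\alpha\sum_{v\ne s,t}\int_\R z_v(\theta)\,d\theta .
\end{equation}
A flow over time is \emph{optimal} if none of the same value is cheaper.

We allow any $\rho:\R\to[0,\infty]$ that is finite somewhere, satisfies the growth bound, and has compact sublevel sets $\{\rho\le y\}$ for all $y\in\R$.
In particular, $\rho$ is lower semicontinuous.
This includes both the strongly unimodal functions and the general functions considered in~\cite{FO}.
We use the convention $\infty\cdot0=0$.

\section{The combinatorial algorithm}\label{sec:algorithm}

The successive shortest paths algorithm starts with the static flow $f^{(0)}=0$.
Let $G_j$ be the residual graph of $f^{(j)}$, and let $d_j(v,w)$ be the distance from $v$ to $w$ in $G_j$, possibly $\infty$.
While $d_j(s,t)<\infty$, it picks a shortest $s$-$t$-path $P_{j+1}$ in $G_j$ and sets $f^{(j+1)}:=f^{(j)}+x_{j+1}\chi(P_{j+1})$, with $x_{j+1}>0$ as large as the constraints $0\le f^{(j+1)}\le\nu$ allow.
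As in~\cite{FO}, we fix a complete run, with paths $P_1,\dots,P_m$.
Write
\[
  \ell_0:=0,\qquad \ell_j:=d_{j-1}(s,t)\quad(1\le j\le m+1),
\]
so that $\ell_j=\tau(P_j)$ for $1\le j\le m$, and $\ell_{m+1}=\infty$.

Now fix $C\ge0$.
The algorithm of~\cite{FO} sends flow along $P_j$ at rate $x_j$, with departure times in the compact set
\[
  S_j:=\{\xi\in\R: c(\xi,\xi+\ell_j)\le C\}.
\]
For unimodal $\rho$, this set is an interval or is empty.
The flow on $P_j$ passes a node $v\in P_j$ at rate $\phi_{j,v}(\theta):=x_j\ind[\theta-d_{j-1}(s,v)\in S_j]$, and it counts negatively on backward arcs.
Thus the output is
\begin{equation}\label{eq:f}
  f_{vw}(\theta):=\sum_{j:\,v\in P_j}\chi_{vw}(P_j)\,\phi_{j,v}(\theta)\qquad(vw\in E).
\end{equation}

If $P_j$ uses $vw\in E$ in either direction, then $\phi_{j,v}(\theta-\tau_{vw})=\phi_{j,w}(\theta)$.
So each arc $uu'$ of $P_j$, forward or backward, contributes $-\phi_{j,u}$ to $\nabla f_u$ and $\phi_{j,u'}$ to $\nabla f_{u'}$.
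These contributions cancel at inner nodes, leaving
\begin{equation}\label{eq:net}
  -\nabla f_s(\theta)=\sum_{j=1}^m x_j\ind_{S_j}(\theta),\qquad
  \nabla f_t(\theta)=\sum_{j=1}^m x_j\ind_{S_j}(\theta-\ell_j),\qquad
  \nabla f_v=0\quad(v\ne s,t).
\end{equation}

\paragraph{Feasibility.}
It remains to check that $0\le f_e(\theta)\le\nu_e$.

\begin{theorem}\label{thm:feasible}
For all $vw\in E$ and $\theta\in\R$, there is a $J\in\{0,\dots,m\}$ with $f_{vw}(\theta)=f^{(J)}_{vw}$.
\end{theorem}

Together with~\eqref{eq:net}, this gives the first assertion of Theorem~\ref{thm:main}.

\begin{corollary}
The output $f$ is a flow over time without waiting.
\end{corollary}

The proof uses the following lemma, which will also supply our cuts.

\begin{lemma}\label{lem:potential}
We have $\ell_0\le\ell_1\le\dots\le\ell_m$, and there are vectors $p(T)\in\R^V$ for $T\in[0,\infty)$, with $p(0)=0$, such that:
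\begin{enumerate}[(a)]
\item $p_s(T)=0$ and $p_t(T)=T$;
\item $p_v(T)$ and $T-p_v(T)$ are nondecreasing in $T$, for every $v$;
\item $p(T)$ is a potential for $G_j$ whenever $\ell_j\le T\le\ell_{j+1}$;
\item $p_v(\ell_j)=d_{j-1}(s,v)$ for every $v\in P_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $p(0)=0$ is a potential for $G_0$.
Suppose that $p(\ell_j)$ is a potential for $G_j$ and satisfies (a).
Summing the potential inequalities along a path to $t$ gives
\begin{equation}\label{eq:dist}
  d_j(v,t)\ge\ell_j-p_v(\ell_j)\qquad\text{for all }v,
\end{equation}
and the case $v=s$ reads $\ell_{j+1}\ge\ell_j$.
For $\ell_j\le T\le\ell_{j+1}$, define
\begin{equation}\label{eq:p}
  p_v(T):=\max\{p_v(\ell_j),\;T-d_j(v,t)\}.
\end{equation}
By~\eqref{eq:dist}, this agrees with the existing value at $T=\ell_j$.
It satisfies (a), since $d_j(s,t)\ge T$ and $d_j(t,t)=0$.
It satisfies (b), being continuous with slopes $0$ and $1$.
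Along an arc $vw$ of $G_j$, each entry of the maximum increases by at most $\tau_{vw}$, which gives (c).

If $j<m$, then $\tau(P_{j+1})=p_t(\ell_{j+1})-p_s(\ell_{j+1})$, so every arc of $P_{j+1}$ is tight for $p(\ell_{j+1})$.
This gives (d).
The arcs that are new in $G_{j+1}$ are reverses of these tight arcs.
Hence $p(\ell_{j+1})$ is a potential for $G_{j+1}$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
For $1\le j\le m$, put $\xi_j:=\theta-p_v(\ell_j)$.
By (b), the intervals $[\xi_j,\xi_j+\ell_j]$ increase with $j$ under inclusion.
So by~\eqref{eq:mono}, there is a $J$ such that $\xi_j\in S_j$ exactly when $j\le J$.
By (d), $\phi_{j,v}(\theta)=x_j\ind[\xi_j\in S_j]$ whenever $v\in P_j$.
Therefore $f_{vw}(\theta)=\sum_{j\le J}x_j\chi_{vw}(P_j)=f^{(J)}_{vw}$.
\end{proof}

\section{Optimality}\label{sec:optimality}

\subsection{Window-based certificates of optimality}

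For $a\in\R$, let
\[
  T_a:=\sup\{T>0: c(a,a+T)\le C\},\qquad\text{where }\sup\emptyset:=0.
\]
Then $T_a\le C/\alpha$.
A positive supremum is attained, by lower semicontinuity, so~\eqref{eq:mono} gives
\begin{equation}\label{eq:window}
  b\le a+T_a\iff c(a,b)\le C\qquad\text{for all }b>a.
\end{equation}
In particular, $T_a$ is measurable in $a$.
Solving $c(a,b)\le C$ for $a$, we find that for every $b$,
\begin{equation}\label{eq:count}
  \alpha\,\bigl|\{a: a<b\le a+T_a\}\bigr|=(C-\rho(b))^+ .
\end{equation}
Define the \emph{throughput} of a flow over time $g$ in the window $[a,a+T_a]$ as
\[
  W_g(a):=A_g(a+T_a)-D_g(a).
\]

\begin{theorem}\label{thm:certificate}
A flow over time $f$ is optimal if
\begin{enumerate}[(i)]
\item $\nabla f_t(b)=0$ whenever $\rho(b)>C$, and
\item $W_f(a)\ge W_g(a)$ for every $a\in\R$ and every flow over time $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g$ be any flow over time.
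Taking every $\sigma_v$ equal to $a$ in~\eqref{eq:balance} shows that $D_g(a)-A_g(a)$ is the mass under way at time $a$:
\[
  D_g(a)-A_g(a)=\sum_{e\in E}\int_{a-\tau_e}^{a}g_e(\theta)\,d\theta+\sum_{v\ne s,t}z_v(a).
\]
So the last two terms of~\eqref{eq:cost} add up to $\alpha\int_\R(D_g(a)-A_g(a))\,da$.
On the other hand, Tonelli's theorem and~\eqref{eq:count} give
\[
  \alpha\int_\R\bigl(A_g(a+T_a)-A_g(a)\bigr)\,da=\int_\R(C-\rho(b))^+\,\nabla g_t(b)\,db .
\]
Both integrals over $a$ are finite, and their integrands differ by $W_g(a)$.
Hence
\begin{equation}\label{eq:identity}
  \cost(g)=\int_\R\max\{\rho(b),C\}\,\nabla g_t(b)\,db\;-\;\alpha\int_\R W_g(a)\,da .
\end{equation}
Suppose that $f$ and $g$ both have value $Q$.
The first integral is at least $CQ$ for $g$, and by (i) it equals $CQ$ for $f$.
By (ii), the second integral is at least as large for $f$ as for $g$.
\end{proof}

\subsection{Maximality in every window}

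Let $f$ again be the output of the algorithm.
Condition (i) follows from~\eqref{eq:net}, because $b-\ell_j\in S_j$ implies $\rho(b)\le C$.
The next two lemmas give condition (ii), and so prove that $f$ is optimal.
Put
\[
  F(T):=\sum_{j=1}^m x_j(T-\ell_j)^+ .
\]

\begin{lemma}\label{lem:cut}
Every flow over time $g$ satisfies $W_g(a)\le F(T_a)$ for all $a\in\R$.
\end{lemma}

\begin{proof}
Choose $k$ with $\ell_k\le T_a\le\ell_{k+1}$.
Put $\sigma_v:=a+p_v(T_a)$ for $v\in V$, and $r_{vw}:=\sigma_w-\sigma_v-\tau_{vw}$ for $vw\in E$.
Then $\sigma_s=a$, $\sigma_t=a+T_a$, and $\sigma$ is a potential for $G_k$.
So $r_{vw}>0$ forces $f^{(k)}_{vw}=\nu_{vw}$, and $r_{vw}<0$ forces $f^{(k)}_{vw}=0$.
Since $0\le g_{vw}\le\nu_{vw}$, it follows that
\begin{equation}\label{eq:arc}
  \int_{\sigma_v}^{\sigma_w-\tau_{vw}}g_{vw}(\theta)\,d\theta\le r_{vw}f^{(k)}_{vw}.
\end{equation}
Sum this over all arcs, use~\eqref{eq:balance} with $z_v\ge0$, and telescope along each path:
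\[
  W_g(a)\le\sum_{e\in E}r_ef^{(k)}_e
  =\sum_{j=1}^k x_j\sum_{e\in E}r_e\chi_e(P_j)
  =\sum_{j=1}^k x_j(T_a-\ell_j)=F(T_a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tight}
$W_f(a)=F(T_a)$ for all $a\in\R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:net},
\[
  W_f(a)=\sum_{j=1}^m x_j\int_a^{a+T_a-\ell_j}\ind_{S_j}(\xi)\,d\xi .
\]
Applying~\eqref{eq:window} with $b=\xi+\ell_j$ gives
\begin{align*}
  a<\xi<a+T_a-\ell_j&\quad\Longrightarrow\quad c(\xi,\xi+\ell_j)<c(a,\xi+\ell_j)\le C,\\
  a+T_a-\ell_j<\xi<a&\quad\Longrightarrow\quad c(\xi,\xi+\ell_j)>c(a,\xi+\ell_j)>C.
\end{align*}
So the $j$th integrand is $1$ between the limits if $T_a>\ell_j$, and $0$ if $T_a<\ell_j$.
The $j$th integral is therefore $(T_a-\ell_j)^+$.
\end{proof}

\section{Optimal tolls}\label{sec:tolls}

The proof of Lemma~\ref{lem:cut} uses one cut for each $a$.
Let $y^a_v(\theta):=\ind[\theta\le a+p_v(T_a)]$ indicate that node $v$ is on the sink side of this cut at time $\theta$.
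We define node prices by adding up the cuts:
\begin{equation}\label{eq:pi}
  \pi_v(\theta):=\alpha\,\bigl|\{a: a<\theta\le a+p_v(T_a)\}\bigr|
  =\alpha\int_\R\bigl(y^a_v(\theta)-\ind[\theta\le a]\bigr)\,da .
\end{equation}
The two expressions agree and are finite because $0\le p_v(T_a)\le T_a\le C/\alpha$.
We have $\pi_s=0$, and $\pi_t=(C-\rho)^+$ by~\eqref{eq:count}.
Subtracting two instances of~\eqref{eq:pi} gives
\begin{equation}\label{eq:diff}
  \pi_w(\eta)-\pi_v(\theta)-\alpha(\eta-\theta)=\alpha\int_\R\bigl(y^a_w(\eta)-y^a_v(\theta)\bigr)\,da .
\end{equation}
Following~\cite{FO}, we charge a user who enters $vw$ at time $\theta$ the toll
\[
  \delta_{vw}(\theta):=\bigl(\pi_w(\theta+\tau_{vw})-\pi_v(\theta)-\alpha\tau_{vw}\bigr)^+ .
\]

We establish the same equilibrium property as~\cite{FO}: the users of $f$ pay $C$, and nobody could pay less even in an empty network.
A \emph{journey} is a finite sequence of steps ending at $t$, each of which traverses an arc or waits at a node.
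Its cost is $\alpha$ times its duration, plus its tolls, plus the scheduling cost on arrival.
Since flow rates matter only up to null sets, we say that $e$ is \emph{in use} at time $\theta$ if $\int_{\theta-\varepsilon}^{\theta}f_e>0$ for all $\varepsilon>0$.
This holds at almost every $\theta$ with $f_e(\theta)>0$, and at all but finitely many such $\theta$ if $f_e$ is a step function.

\begin{theorem}\label{thm:tolls}
Every journey starting from $v$ at time $\theta$ costs at least $C-\pi_v(\theta)$.
In particular, every journey from $s$ costs at least $C$.
A journey from $s$ that does not wait, and enters arcs only when they are in use, costs exactly $C$.
\end{theorem}

\begin{proof}
Each step costs, in time and toll, at least the increase in $\pi$ along it.
For an arc, this is the definition of $\delta$.
For waiting, it follows from~\eqref{eq:diff}, as $y^a_v$ is nonincreasing.
So a journey arriving at time $b$ costs at least
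\begin{equation}\label{eq:journey}
  \rho(b)+\pi_t(b)-\pi_v(\theta)=\max\{\rho(b),C\}-\pi_v(\theta).
\end{equation}

Now let an arc $vw$ be in use at time $\theta$.
We claim that $y^a_w(\theta+\tau_{vw})\ge y^a_v(\theta)$ for every $a$.
Otherwise, in the notation of Lemma~\ref{lem:cut}, we have $\sigma_w-\tau_{vw}<\theta\le\sigma_v$.
Then for $g=f$, the left side of~\eqref{eq:arc} is negative and the right side is zero.
This gives $W_f(a)<F(T_a)$, contrary to Lemma~\ref{lem:tight}.

By the claim and~\eqref{eq:diff}, traversing an arc in use costs exactly the increase in $\pi$.
So a journey as in the last assertion attains the bound~\eqref{eq:journey}, which for it is $\max\{\rho(b),C\}$.
By~\eqref{eq:f}, arcs deliver flow to $t$ only at times in the closed set $\{\rho\le C\}$.
The last arc of the journey is in use, so $b$ lies in this set.
\end{proof}

\paragraph{An explicit formula.}
We now evaluate~\eqref{eq:pi}.
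The maxima below range over those $j\in\{0,\dots,m\}$ with $d_j(v,t)<\infty$, and are $0$ if there are none.
First,
\[
  p_v(T)=\max_j\bigl(\min\{T,\ell_{j+1}\}-d_j(v,t)\bigr)^+ .
\]
Indeed, unrolling~\eqref{eq:p} gives the terms with $\ell_j\le T$.
The other terms are at most $p_v(T)$, since for them $d_j(v,t)\ge\ell_j-p_v(\ell_j)\ge T-p_v(T)$, by~\eqref{eq:dist} and Lemma~\ref{lem:potential}(b).
The same two facts show that $d_j(v,t)\ge0$ for every $j$.

Thus, for $u>0$, the time $a=\theta-u$ is counted in~\eqref{eq:pi} exactly when some $j$ satisfies both $u+d_j(v,t)\le\ell_{j+1}$ and $u+d_j(v,t)\le T_a$.
By~\eqref{eq:window}, the second condition says that $\alpha(u+d_j(v,t))+\rho(\theta+d_j(v,t))\le C$.
Hence
\[
  \pi_v(\theta)=\max_j\Bigl(\min\bigl\{\alpha\ell_{j+1},\;C-\rho(\theta+d_j(v,t))\bigr\}-\alpha d_j(v,t)\Bigr)^+ .
\]

\section{General scheduling costs}\label{sec:general}

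Nothing so far has used unimodality.
The shape of $\rho$ matters only when we choose $C$ to meet a prescribed value $Q>0$.
As in~\cite{FO}, this comes down to a monotone search, followed by an interpolation if there are ties.

By~\eqref{eq:net}, the output has value
\[
  \val(C)=\sum_{j=1}^m x_j\,\bigl|\{\rho\le C-\alpha\ell_j\}\bigr| .
\]
This expression is finite, nondecreasing and right-continuous in $C$, and vanishes for $C<0$.
It is unbounded, because the growth bound makes $\rho$ finite on a half-line.
So there is a least $C$ with $\val(C)\ge Q$.
The left limit of $\val$ at this point is
\[
  \val^-(C)=\sum_{j=1}^m x_j\,\bigl|\{\rho<C-\alpha\ell_j\}\bigr|\le Q .
\]
If the level sets of $\rho$ are null, as they are when $\rho$ is strongly unimodal, then $\val(C)=Q$.
Since the algorithm is unchanged, the search procedures for $C$ described in~\cite{FO} apply as they stand.

In general, let $f^-$ be defined like $f$, but from the sets $\{\xi: c(\xi,\xi+\ell_j)<C\}$.
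The proof of Theorem~\ref{thm:feasible} applies unchanged, so $f^-$ is a flow over time without waiting, of value $\val^-(C)$.
Lemma~\ref{lem:tight} also holds for $f^-$, as both implications in its proof give strict inequalities.
Some convex combination of $f^-$ and $f$ has value $Q$.
It does not wait, it delivers flow to $t$ only when $\rho\le C$, and it satisfies Lemma~\ref{lem:tight} because $W_g$ is linear in $g$.
So it is optimal by Theorem~\ref{thm:certificate} and Lemma~\ref{lem:cut}, and the proof of Theorem~\ref{thm:tolls} applies to it with the same tolls.
This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AP}
E.~J. Anderson and A.~B. Philpott.
Optimisation of flows in networks over time.
In F.~P. Kelly, editor, \emph{Probability, Statistics and Optimisation}, pages 369--382. Wiley, 1994.

\bibitem{ADL}
R.~Arnott, A.~de~Palma, and R.~Lindsey.
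Economics of a bottleneck.
\emph{Journal of Urban Economics}, 27(1):111--130, 1990.

\bibitem{FF58}
L.~R. Ford and D.~R. Fulkerson.
Constructing maximal dynamic flows from static flows.
\emph{Operations Research}, 6(3):419--433, 1958.

\bibitem{FF62}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{FO}
D.~Frascaria and N.~Olver.
Algorithms for flows over time with scheduling costs.
\emph{Mathematical Programming}, 192:177--206, 2022.
Our comparisons and theorem numbers refer to the preprint arXiv:1912.00082, December 2019.

\bibitem{Gale}
D.~Gale.
Transient flows in networks.
\emph{Michigan Mathematical Journal}, 6(1):59--63, 1959.

\bibitem{GHS}
L.~Graf, T.~Harks, and J.~Schwarz.
Are system optimal dynamic flows implementable by tolls?
Preprint, arXiv:2503.07387, 2025.

\bibitem{JR}
J.~J. Jarvis and H.~D. Ratliff.
Some equivalent objectives for dynamic network flow problems.
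\emph{Management Science}, 28(1):106--109, 1982.

\bibitem{Megiddo}
N.~Megiddo.
Optimal flows in networks with multiple sources and sinks.
\emph{Mathematical Programming}, 7:97--107, 1974.

\bibitem{Minieka}
E.~Minieka.
Maximal, lexicographic, and dynamic network flows.
\emph{Operations Research}, 21(2):517--527, 1973.

\bibitem{Philpott}
A.~B. Philpott.
Continuous-time flows in networks.
\emph{Mathematics of Operations Research}, 15(4):640--661, 1990.

\bibitem{RSV}
S.~Rosner, M.~Schr\"oder, and L.~Vargas Koch.
Nash flows over time with tolls.
Preprint, arXiv:2510.13518, 2025.

\bibitem{Skutella}
M.~Skutella.
An introduction to transshipments over time.
Preprint, arXiv:2312.04991, 2023.

\bibitem{Vickrey}
W.~Vickrey.
Congestion theory and transport investment.
\emph{American Economic Review}, 59(2):251--260, 1969.

\bibitem{Wilkinson}
W.~L. Wilkinson.
An algorithm for universal maximal dynamic flows in a network.
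\emph{Operations Research}, 19(7):1602--1612, 1971.

\bibitem{YM}
H.~Yang and Q.~Meng.
Departure time, route choice and congestion toll in a queuing network with elastic demand.
\emph{Transportation Research Part B}, 32(4):247--260, 1998.

\end{thebibliography}

\end{document}
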